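\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Normal surfaces of Kodaira dimension zero]{Normal surfaces of Kodaira dimension zero in $\mathbb P^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J70; Secondary 14J17, 14J28, 32S25.}
\keywords{normal surfaces, $K3$ surfaces, abelian surfaces, Milnor number}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\mult}{\operatorname{mult}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}{Step}
\newtheorem{sa}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We study the question whether $K3$ and abelian surfaces are birational to normal surfaces in $\mathbb P^3$. For Picard number one and large degree, we show that there is no such model whose singularities stay isolated when the points of high multiplicity are blown up. The remaining singularities are allowed to be arbitrary. The question without the condition at points of high multiplicity is left open.
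\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

We study normal surfaces in $\mathbb P^3$ whose resolutions have Kodaira dimension zero. A folk question asks which projective surfaces are birational to a surface in $\mathbb P^3$ with only isolated singularities (cf.~\cite[Problem 10]{open}). Chen, Lazarsfeld, and Moretti recently gave the first surfaces with no such model. They left the question open for $K3$ and abelian surfaces (see \cite[Remark 2.4]{clm2}).

This paper does not settle that question completely. We answer it negatively under a condition which concerns only the points of high multiplicity, and we prove one restriction which holds for all normal models. The condition is the following.

\begin{defn}\label{star}
Let $Y\subset \mathbb P^3$ be a normal surface of degree $d$, and put
$$
k=d-\max_{P\in Y}\mult_PY.
$$
A point of $Y$, or of a strict transform of $Y$, is called {\em high} if its multiplicity is greater than $\max\{2,k/100\}$. We blow up a high point of $Y$, then a high point of the strict transform, and so on. We say that $Y$ {\em satisfies $(*)$} if all the strict transforms obtained in this way are normal.
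\end{defn}

The blow-up of a point with reduced tangent cone is normal. So $(*)$ holds when all high points, including the infinitely near ones, have reduced tangent cones. It also holds when each singular point is either an arbitrary double point or {\em absolutely isolated}, that is, resolved by blow-ups of points through normal surfaces. Nothing is required at points which are not high.

\begin{thm}[cf.~Corollary \ref{sixteen} and Theorem \ref{eight}]\label{main}
Let $Y\subset \mathbb P^3$ be a normal surface of degree $d\geq 10$ which is birational to a smooth minimal surface $X$ with $\kappa(X)=0$. Then $Y$ has a point of multiplicity greater than $d/16$.

Assume further that $d\geq 10^5$ and that $Y$ satisfies $(*)$. Then one of the following holds.
\begin{itemize}
\item[(1)] {\em (Double plane)} $Y$ has a point of multiplicity $d-2$.
\item[(2)] {\em (Elliptic fibration)} $Y$ has eight points of multiplicity $d/2$, possibly infinitely near, and the quadrics through them induce an elliptic fibration on $X$.
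\end{itemize}
\end{thm}

For $K3$ and abelian surfaces, this gives the following non-existence result.

\begin{cor}\label{maincor}
Let $X$ be a $K3$ surface or an abelian surface with Picard number one, and let $L$ be the ample generator of its N\'eron--Severi group. Assume that $L^2\geq 10^{20}$. Then $X$ is not birational to any normal surface in $\mathbb P^3$ satisfying $(*)$. In particular, $X$ is not birational to a normal surface in $\mathbb P^3$ with only double points and absolutely isolated singularities.
\end{cor}

We have not tried to optimize the constants. The singularities which are not high are controlled by a local inequality. It needs no assumption on the resolution graph or on the discrepancies.

\begin{thm}\label{local}
Let $(S,o)\subset(\mathbb C^3,0)$ be an isolated surface singularity with multiplicity $m\geq 2$ and Milnor number $\mu$. Let $K$ be the canonical cycle on its minimal resolution. Then
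$$
0\leq -K^2\leq (4m-6)(\mu+K^2).
$$
\end{thm}

Let us compare these results with earlier work.

\begin{sa}[Plane sections]
The obstruction in \cite{clm2} comes from linear series of small degree on a general plane section of $Y$, which is a smooth plane curve. It applies to surfaces dominating certain curves of large genus and to certain surfaces of general type. It relies on the positivity of a canonical class. We use the Chern numbers of a resolution of $Y$ and the polar surfaces of $Y$ instead.
\end{sa}

\begin{sa}[Abelian surfaces]
Nakamura and Umezu proved that no normal surface of degree at most five is birational to an abelian surface (see \cite{nu}). Normal models of degrees nine and ten for special abelian surfaces are constructed in \cite{clm1} from cyclic covers of $\mathbb P^2$. The same construction gives normal models of $K3$ surfaces of arbitrarily large degree (see Example \ref{ex}). Hence the finiteness theorem of Ellingsrud and Peskine for smooth surfaces in $\mathbb P^4$ (see \cite{ep}) has no literal analogue here.
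\end{sa}

\begin{sa}[Local inequalities]
By Laufer's formula, Theorem \ref{local} is related to inequalities of Durfee type. The closest one known to us is Enokizono's (see \cite{enokizono}). For our purpose it is essential that the ratio of $\mu$ to $-K^2$ exceeds one by a quantity of order $1/m$. Our proof uses Teissier's formulas for polar curves and the negativity of the intersection form on a fiber product. The latter device is a local version of the one used by Kulikov in \cite{kulikov}.
\end{sa}

The paper is organized as follows. Section \ref{sec2} recalls two formulas on surface singularities and treats blow-ups of points. Theorem \ref{local} is proved in Section \ref{sec3}. In Section \ref{sec4}, we derive two numerical inequalities for $Y$ and the first assertion of Theorem \ref{main}. Section \ref{sec5} contains the proof of the second assertion. In Section \ref{sec6}, we prove Corollary \ref{maincor} and describe what remains open.

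All varieties and germs are defined over $\mathbb C$.

\section{Preliminaries}\label{sec2}

We fix notation and record the known results which we use.

\begin{sa}[Formulas of Teissier and Laufer]
Let $S=(F=0)\subset(\mathbb C^3,0)$ be an isolated singularity with multiplicity $m$ and Milnor number $\mu$. Let $x,y,w$ be general linear coordinates, and let $\mu'$ be the Milnor number of the plane curve $S\cap(x=0)$. Subscripts denote partial derivatives. By \cite[Chapitre II, Proposition 1.2]{teissier}, applied to $S$ and to this plane curve, we have
\begin{equation}\label{teissier}
\begin{split}
\dim_{\mathbb C}\mathcal O_{S,0}/(F_w,F_y)&=\mu+\mu',\\
\dim_{\mathbb C}\mathcal O_{S,0}/(F_w,x)&=\mu'+m-1.
\end{split}
\end{equation}
Consider a resolution of $S$ with exceptional set $A$. The {\em canonical cycle} $K$ is the divisor of the pull-back of a generator of $\omega_S$. It is supported on $A$. Laufer's formula (see \cite{laufer}) states that
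\begin{equation}\label{laufer}
1+\mu=12p_g+K^2+\chi_{\mathrm{top}}(A),
\end{equation}
where $p_g$ is the geometric genus of the singularity.
\end{sa}

\begin{sa}[Blow-ups of points]\label{setup}
Let $Y\subset\mathbb P^3$ be a normal surface of degree $d$. We consider a sequence
$$
W_r\to W_{r-1}\to\cdots\to W_0=\mathbb P^3\qquad(r\geq 0),
$$
and denote the strict transform of $Y$ on $W_i$ by $Y_i$. Here $W_i\to W_{i-1}$ is the blow-up of a point $p_i$ at which $Y_{i-1}$ has multiplicity $m_i\geq 3$. We always assume that every $Y_i$ is normal. Multiplicities do not increase under blow-ups of points. So we can and will order the points so that
$$
m_1\geq m_2\geq\cdots\geq m_r.
$$
Let $P_i\subset W_i$ be the exceptional plane. We write $E_i$ for the total transform of $P_i$ on any later model, and $H$ for the pull-back of a plane. We have $H^3=E_i^3=1$, and all mixed triple products vanish. Moreover,
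$$
Y_r\sim dH-\sum m_iE_i,\qquad
K_{W_r}+Y_r\sim (d-4)H-\sum(m_i-2)E_i.
$$
It follows that
\begin{equation}\label{chern}
\begin{split}
K_{Y_r}^2&=d(d-4)^2-\sum m_i(m_i-2)^2,\\
\chi(\mathcal O_{Y_r})&=1+\binom{d-1}{3}-\sum\binom{m_i}{3}.
\end{split}
\end{equation}
For the second equality, note that $\chi(\mathcal O_{Y_i})=\chi(K_{W_i}+Y_i)-\chi(K_{W_i})$ and that $\mathfrak m_{p_i}^{m_i-2}$ has colength $\binom{m_i}{3}$.

Since $Y_r$ is normal, $\chi(\mathcal O_{Y_r})$ is at least the holomorphic Euler characteristic of a resolution. Thus $r$ is bounded. In particular, the process in Definition \ref{star} terminates when $Y$ satisfies $(*)$.
\end{sa}

The next lemma expresses the fact that the singular locus of $Y$ contains no curves.

\begin{lem}[Polar inequality]\label{polar}
Let $C\subset W_j$ be an irreducible curve which is not contracted in $\mathbb P^3$. Then
$$
\sum_{i\leq j}(m_i-1)E_i\cdot C\leq (d-1)H\cdot C.
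$$
In particular, $m_1+m_2\leq d+1$ if $r\geq 2$.
\end{lem}

\begin{proof}
Let $\mathcal J_i\subset\mathcal O_{W_i}$ be the ideal generated by a local equation of $Y_i$ and its first derivatives. Let $u$ be a local equation of $P_i$. A local vector field on $W_{i-1}$ lifts to $u^{-1}\theta$, where $\theta$ is a regular vector field tangent to $P_i$. If $f$ is a local equation of $Y_i$, then
$$
u^{-1}\theta(u^{m_i}f)=u^{m_i-1}\Bigl(m_i\frac{\theta(u)}{u}f+\theta(f)\Bigr).
$$
Hence $\mathcal J_{i-1}\mathcal O_{W_i}\subset\mathcal J_i\cdot\mathcal O_{W_i}(-(m_i-1)P_i)$. By induction, the partial derivatives of the homogeneous equation of $Y$ define sections of
$$
\mathcal O_{W_j}\Bigl((d-1)H-\sum_{i\leq j}(m_i-1)E_i\Bigr).
$$
They have only finitely many common zeros in $\mathbb P^3$. So one of them does not vanish identically on $C$, and the inequality follows. For the last assertion, we take the line through $p_1$ whose strict transform passes through $p_2$.
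\end{proof}

There is a similar bound inside an exceptional plane.

\begin{lem}\label{plane}
Assume that $p_j$ lies in the first neighborhood $P_i$ of $p_i$. Assume that $p_l$ is either another point of $P_i$, or a point of $P_j$ on the strict transform of $P_i$. Then $m_j+m_l\leq m_i+3$.
\end{lem}

\begin{proof}
The points $p_j$ and $p_l$ determine a line $\ell\subset P_i$. We take local coordinates $x,y,z$ at $p_i$ such that $p_j=(1:0:0)$ and $\ell=(z=0)$. In the first case, we also arrange that $p_l=(0:1:0)$.

Let $x^\alpha y^\beta z^\gamma$ be a monomial occurring in the equation of $Y_{i-1}$, and put $\nu=\alpha+\beta+\gamma-m_i\geq 0$. It becomes $x^\nu(y/x)^\beta(z/x)^\gamma$ in the equation of $Y_i$. In the first case,
$$
\nu+\beta+\gamma\geq m_j\quad\text{and}\quad\nu+\alpha+\gamma\geq m_l.
$$
In the second case, $2\nu+\beta+2\gamma-m_j\geq m_l$. In both cases, we obtain
$$
3\nu+\gamma\geq m_j+m_l-m_i.
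$$
If the right-hand side is at least four, then $\nu+\gamma\geq 2$ for every monomial. Then $Y_i$ is singular along $\ell$, which contradicts its normality.
\end{proof}

\section{An inequality for hypersurface singularities}\label{sec3}

This section is devoted to the local inequality. We work with small analytic representatives of germs.

\begin{proof}[Proof of Theorem \ref{local}]
The proof consists of four steps.

\setcounter{say}{0}
\begin{say}[Notation]
Let $S=(F=0)$. Let $J$ be the Jacobian ideal and $\mathfrak m$ the maximal ideal of $S$. Let $T_0\to S$ be the minimal resolution. We take a composition of point blow-ups $g:T\to T_0$ such that
$$
J\mathcal O_T=\mathcal O_T(-Z_J)\quad\text{and}\quad
\mathfrak m\mathcal O_T=\mathcal O_T(-Z_{\mathfrak m})
$$
are invertible. For exceptional divisors, we put $\langle A,B\rangle=-A\cdot B$ and $\|A\|^2=\langle A,A\rangle$. This form is positive definite. We put
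$$
Z=-g^*K,\qquad U=Z_J-Z,\qquad G=\|Z_J\|^2-\|Z\|^2.
$$
Thus $\|Z\|^2=-K^2\geq 0$ and
\begin{equation}\label{G}
G=\|U\|^2+2\langle Z,U\rangle.
\end{equation}

We choose general linear coordinates $x,y,w$, and write
$$
\Div(F_w)=Z_J+\Gamma,\qquad \Div(F_y)=Z_J+\Gamma'
$$
on $T$. By Bertini's theorem, $\Gamma$ is a disjoint union of smooth discs which meet the exceptional set transversally at smooth points, and $\Gamma\cap\Gamma'=\emptyset$. Let $\Sigma$ be the finite set of points where $\Gamma$ meets the exceptional set. The morphism $(x:y:w):T\to\mathbb P^2$ sends $\Sigma$ into the projectivized tangent cone, which does not contain $(0:0:1)$. So the strict transform of $(x=0)$ misses $\Sigma$ for general $x$. Now \eqref{teissier} and the usual formula for the multiplicity give
\begin{equation}\label{products}
\|Z_J\|^2=\mu+\mu',\quad
\langle Z_J,Z_{\mathfrak m}\rangle=\mu'+m-1,\quad
\|Z_{\mathfrak m}\|^2=m.
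\end{equation}

The form $dx\wedge dy/F_w=dw\wedge dx/F_y$ generates $\omega_S$. Its divisor on $T$ is $-Z+K_{T/T_0}$. We put $R=U+K_{T/T_0}$. Then
\begin{equation}\label{forms}
\Div(dx\wedge dy)=R+\Gamma,\qquad \Div(dw\wedge dx)=R+\Gamma'.
\end{equation}
\end{say}

\begin{say}\label{s2}
We prove that
\begin{equation}\label{two}
\Gamma\cdot R\leq 2G\quad\text{and}\quad G\leq 2(\mu+K^2).
\end{equation}

Let $a\geq 1$ be the coefficient of an exceptional curve in $Z_{\mathfrak m}$. Then $dx\wedge dy$ vanishes along this curve to order at least $2a-1\geq a$. Hence $g_*U=g_*R\geq g_*Z_{\mathfrak m}$. Since $K$ is nef on the exceptional curves of $T_0$, we obtain
\begin{equation}\label{nefK}
\langle Z,U\rangle\geq\langle Z,Z_{\mathfrak m}\rangle\geq 0.
\end{equation}

Let $e_1,\ldots,e_q$ be the total transforms of the exceptional curves of the blow-ups in $g$. They are orthonormal and orthogonal to pull-backs from $T_0$, and $K_{T/T_0}=\sum e_i$. We write $U=g^*g_*U+\sum c_ie_i$ with $c_i\in\mathbb Z$. Then
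$$
\langle Z_J,K_{T/T_0}\rangle=\sum c_i\leq\sum c_i^2\leq\|U\|^2.
$$
Therefore, by \eqref{G} and \eqref{nefK},
$$
\Gamma\cdot R=\langle Z_J,U\rangle+\langle Z_J,K_{T/T_0}\rangle
\leq 2\|U\|^2+\langle Z,U\rangle\leq 2G.
$$
Next, \eqref{products} and \eqref{nefK} give
\begin{align*}
\mu'+m-1&=\langle U,Z_{\mathfrak m}\rangle+\langle Z,Z_{\mathfrak m}\rangle\\
&\leq\frac{\|U\|^2+m}{2}+\langle Z,U\rangle=\frac{G+m}{2}.
\end{align*}
Since $m\geq 2$, we have $\mu'\leq G/2$. Thus $\mu+K^2=G-\mu'\geq G/2$.
\end{say}

\begin{say}\label{s3}
We describe the projection $(x,y)$ near a point $P\in\Sigma$.

Let $a$ and $\rho$ be the coefficients in $Z_{\mathfrak m}$ and in $R$ of the exceptional curve through $P$. We put $b_P=\rho-a+1\leq\rho$. There are local coordinates $u,v$ at $P$ with $x=u^a$ and $\Gamma=(v=0)$. By \eqref{forms}, $y_v$ is a unit times $u^{b_P}v$. After multiplying $v$ by a unit, we can write
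$$
y=y_0(u)+u^{b_P}v^2.
$$
Since $P\notin\Gamma'$, \eqref{forms} also shows that $w_v$ is a unit times $u^{b_P}$. Hence the local involution $\iota(u,v)=(u,-v)$ preserves $x$ and $y$, and
\begin{equation}\label{difference}
w-w\circ\iota=(\text{unit})\cdot u^{b_P}v.
\end{equation}
By \eqref{two}, we have
\begin{equation}\label{sumb}
\sum_{P\in\Sigma}b_P\leq\Gamma\cdot R\leq 2G.
\end{equation}
\end{say}

\begin{say}
We prove that
\begin{equation}\label{index}
\|Z_J\|^2\leq(m-1)\sum_{P\in\Sigma}b_P.
\end{equation}

By the Weierstrass preparation theorem, we may assume that $F$ is a monic polynomial of degree $m$ in $w$. This changes $F_w|_S$ only by a unit. Over $\mathcal O_S$, we write
$$
F(x,y,\tau)=(\tau-w)F_1(\tau).
$$
Let $V_0$ be the normalization of $(F_1(\tau)=0)\subset T\times\mathbb C$. It may be disconnected, and it is finite of degree $m-1$ over $T$. Let $V\to V_0$ be the minimal resolution and let $p:V\to T$ be the induced map. The compact curves on $V$ are contracted to points of a finite cover of $S$. So $\langle\ ,\ \rangle$ is positive definite on their span.

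We write
$$
\Div(w-\tau)=C+\Delta
$$
on $V$, where $\Delta$ is the part supported on compact curves. The norm of $w-\tau$ is $F_1(w)=F_w$. Hence
$$
p_*C=\Gamma\quad\text{and}\quad p_*\Delta=Z_J.
$$

Near $P\in\Sigma$, the function $w\circ\iota$ is a root of $F(x,y,\tau)$ different from $w$. So it defines a local section of $V_0\to T$. Since $V_0$ is normal, this section is an isomorphism onto an open subset of $V_0$, and $V\to V_0$ is an isomorphism over it. By \eqref{difference}, we have $C=(v=0)$ and $\Delta=b_P\,(u=0)$ on this open subset. These discs already cover $\Gamma$ once. As $p_*C=\Gamma$ is reduced, $C$ has no other components. Since $(C+\Delta)\cdot\Delta=0$, we obtain
$$
\|\Delta\|^2=C\cdot\Delta=\sum_{P\in\Sigma}b_P.
$$
The projection formula and the Cauchy--Schwarz inequality give
$$
\|Z_J\|^2=\langle p^*Z_J,\Delta\rangle\leq\sqrt{m-1}\,\|Z_J\|\,\|\Delta\|.
$$
This proves \eqref{index}.
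\end{say}

By \eqref{sumb} and \eqref{index}, we have $-K^2+G=\|Z_J\|^2\leq 2(m-1)G$. Together with \eqref{two}, this gives
$$
-K^2\leq(2m-3)G\leq(4m-6)(\mu+K^2),
$$
as required.
\end{proof}

\section{Numerical inequalities}\label{sec4}

From now on, $Y\subset\mathbb P^3$ is a normal surface of degree $d\geq 10$ which is birational to a smooth minimal surface $X$ with $\kappa(X)=0$.

\begin{prop}\label{numerical}
Consider any sequence of blow-ups as in {\em\ref{setup}}. Let $m_0\geq 2$ be a real number such that every point of $Y_r$ has multiplicity at most $m_0$. Then there are numbers $s,t\geq 0$ such that
\begin{align}
\sum m_i(m_i-2)^2+s&\geq d(d-4)^2,\label{A}\\
\sum m_i(m_i-2)+t&\leq 2d^2-4d,\label{B}\\
s&\leq(8m_0-12)t.\label{C}
\end{align}
\end{prop}

\begin{proof}
Let $\widetilde X\to Y_r$ be the minimal resolution. It is obtained from $X$ by $n\geq 0$ blow-ups, and $K_{\widetilde X}^2=-n$. For a singular point $P$ of $Y_r$, we denote its Milnor number by $\mu_P$ and its canonical cycle on $\widetilde X$ by $K_P$. We put
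$$
s=-\sum_PK_P^2,\qquad t=\frac12\sum_P(\mu_P+K_P^2).
$$
Theorem \ref{local} gives $s,t\geq 0$ and \eqref{C}. Since $K_{Y_r}^2-s=-n$, \eqref{A} follows from \eqref{chern}.

Let $p$ be the sum of the geometric genera of the singular points of $Y_r$. Let $N$ be the number of exceptional curves of $\widetilde X\to Y_r$. A connected curve with $l$ components has topological Euler number at most $l+1$. So \eqref{laufer} gives $12p\geq\sum\mu_P+s-N$, that is,
$$
6p-s\geq t-N/2.
$$
Since $\chi(\mathcal O_X)=\chi(\mathcal O_{Y_r})-p$, we see from \eqref{chern} that
$$
6\chi(\mathcal O_X)+n=2d^2-5d-\sum m_i(m_i-2)-(6p-s).
$$
By the classification of surfaces, $\chi(\mathcal O_X)\geq 0$ and the Picard number of $X$ is at most $20$. Hence $N\leq n+20$. Therefore,
$$
\sum m_i(m_i-2)+t\leq 2d^2-5d+10\leq 2d^2-4d.
$$
This is \eqref{B}.
\end{proof}

The case $r=0$ needs no assumption on the singularities.

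\begin{cor}\label{sixteen}
The surface $Y$ has a point of multiplicity greater than $d/16$.
\end{cor}

\begin{proof}
Since $d\geq 10$ and $\kappa(X)=0$, the surface $Y$ is singular. Let $m_0$ be its maximal multiplicity. Proposition \ref{numerical} with $r=0$ gives
$$
8m_0-12\geq\frac{d(d-4)^2}{2d^2-4d}>\frac{d-6}{2}.
$$
Thus $m_0>d/16$.
\end{proof}

\section{Eight points and an elliptic fibration}\label{sec5}

We now prove the second assertion of Theorem \ref{main}. The inequalities of Section \ref{sec4} leave room for only one configuration of high points.

\begin{thm}\label{eight}
Assume that $d\geq 10^5$, that $Y$ satisfies $(*)$, and that $Y$ has no point of multiplicity $d-2$. Then $Y$ has eight points of multiplicity $d/2$, possibly infinitely near, and the quadrics through them induce an elliptic fibration on $X$.
\end{thm}

\begin{proof}
Let $k$ be as in Definition \ref{star}. If $k=0$, then $Y$ is a cone. If $k=1$, then $Y$ is rational. So $k\geq 3$.

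We blow up high points until none is left. By $(*)$, we obtain a sequence as in \ref{setup}. We apply Proposition \ref{numerical} with $m_0=\max\{2,k/100\}$. In particular,
\begin{equation}\label{st}
s\leq\max\{4,\,0.08k\}\,t.
\end{equation}

\setcounter{say}{0}
\begin{say}\label{t1}
We have $m_i\leq(d+5)/2$ for every $i$.

Suppose that $m:=m_1\geq(d+6)/2$. Then $m=d-k$. By Lemma \ref{polar}, $m_i-2\leq k-1$ for $i\geq 2$. We put
$$
A=d(d-4)^2-m(m-2)^2,\qquad B=2d^2-4d-m(m-2).
$$
Then \eqref{A}, \eqref{B}, and \eqref{st} give
\begin{equation}\label{AB}
A\leq\max\{4,k-1\}\,B.
\end{equation}
If $k=3$ or $k=4$, then $A\geq 5d^2-39d+75$ and $B\leq d^2+6d-24$. This contradicts \eqref{AB}. If $k\geq 5$, then we use the identity
$$
A-(k-1)B=k(2m-d)(m+d)-2d^2-6dm+5m^2+12d-2m.
$$
The numbers $2k$ and $2m-d$ are at least six, and their sum is $d$. Hence $k(2m-d)\geq 3(d-6)$. We also have $m+d\geq 1.5d$ and $5m^2-6dm\geq-1.8d^2$. Therefore,
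$$
A-(k-1)B\geq 4.5\,d(d-6)-3.8\,d^2>0.
$$
This again contradicts \eqref{AB}.
\end{say}

We put $\lambda=0.08d$, so that $s\leq\lambda t$. We call an index $i$ {\em large} if $m_i-2>\lambda$, and we write $m_i=d/2+\varepsilon_i$.

\begin{say}\label{t2}
The large indices are exactly $1,\ldots,8$, and they satisfy $-28<\varepsilon_i\leq 5/2$.

We multiply \eqref{B} by $(d+1)/2$ and subtract \eqref{A}. Since $s\leq\lambda t$, we obtain
\begin{equation}\label{slack}
\sum m_i(m_i-2)\Bigl(\frac52-\varepsilon_i\Bigr)\leq 7d^2-18d.
\end{equation}
Every term is non-negative by Step \ref{t1}. Let $i$ be large. Then \eqref{slack} gives $5/2-\varepsilon_i<7/(0.08)^2<1094$. Hence $m_i-2>0.489d$. Using \eqref{slack} once more, we obtain $5/2-\varepsilon_i<7/(0.489)^2<30$. Since $9\cdot(0.489)^2>2$, there are at most eight large indices by \eqref{B}.

We put $\psi(z)=z(z-2)(z-2-\lambda)$. Then $\psi(m_i)\leq 0$ if $i$ is not large. Subtracting $\lambda$ times \eqref{B} from \eqref{A}, we find that
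\begin{equation}\label{psi}
\sum_{i\ \mathrm{large}}\psi(m_i)\geq d(d-4)^2-\lambda(2d^2-4d).
\end{equation}
The right-hand side is greater than $0.83d^3$. Each term on the left is less than $0.11d^3$ by Step \ref{t1}. So there are at least eight large indices.
\end{say}

\begin{say}\label{t3}
We have $\sigma:=\sum_{i\leq 8}\varepsilon_i\geq 0$.

The right-hand side of \eqref{psi} equals $8\psi(d/2)-0.32d^2$. For $i\leq 8$, Step \ref{t2} gives
\begin{align*}
\psi(m_i)-\psi(d/2)&=\psi'(d/2)\,\varepsilon_i+\Bigl(\frac{3d}{2}-4-\lambda+\varepsilon_i\Bigr)\varepsilon_i^2\\
&\leq\psi'(d/2)\,\varepsilon_i+1176d.
\end{align*}
Therefore,
$$
\psi'(d/2)\,\sigma\geq-0.32d^2-9408d>-0.42d^2.
$$
Since $\psi'(d/2)=0.67d^2-3.84d+4>0.66d^2$, we have $\sigma>-1$. As $\sigma=\sum_{i\leq 8}m_i-4d$ is an integer, it is non-negative.
\end{say}

We consider the divisor
$$
Q=2H-E_1-\cdots-E_8
$$
on $W_8$. Each point imposes at most one linear condition on quadrics. So $h^0(W_8,Q)\geq 2$.

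\begin{say}\label{t4}
We have $Q\cdot C\geq 0$ for every irreducible curve $C\subset W_8$ with $H\cdot C\leq 4$.

First, assume that $H\cdot C=0$. Then $C$ lies on the strict transform of some $P_i$. We claim that at most one of $p_{i+1},\ldots,p_8$ lies on the successive strict transforms of $P_i$. Otherwise we could find two such points $p_j$ and $p_l$ in one of the positions of Lemma \ref{plane}. This is impossible, since $m_j+m_l>d-56>m_i+3$. Thus the strict transform of $P_i$ on $W_8$ is a plane or the blow-up of a plane at one point. The restriction of $Q$ to it is the class of a line or of a ruling, respectively. Both classes are nef.

Next, assume that $1\leq H\cdot C\leq 4$. Then $E_i\cdot C\geq 0$ for every $i$. Since $m_i-1>0.48d$ for $i\leq 8$, Lemma \ref{polar} gives
$$
\sum_{i\leq 8}E_i\cdot C<\frac{H\cdot C}{0.48}<2H\cdot C+1.
$$
So the integer $Q\cdot C$ is non-negative.
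\end{say}

\begin{say}\label{t5}
The divisor $Q$ is nef.

Suppose that $Q\cdot C<0$ for an irreducible curve $C$. By Step \ref{t4}, the image of $C$ in $\mathbb P^3$ is a curve of degree at least five. It lies on two distinct quadrics, because $h^0(W_8,Q)\geq 2$. Hence these quadrics have a common plane which contains the curve. Let $\Pi\subset W_8$ be the strict transform of this plane.

Let $I$ be the set of indices $i\leq 8$ such that $p_i$ lies on the strict transform of the plane. Then
$$
Q|_\Pi\sim 2\ell-\sum_{i\in I}e_i,
$$
where $\ell=H|_\Pi$ and the $e_i=E_i|_\Pi$ are total transforms of exceptional curves. Let $I'$ consist of the first $\min\{5,|I|\}$ elements of $I$. There is an effective divisor
$$
D\sim 2\ell-\sum_{i\in I'}e_i
$$
on $\Pi$. Its components have degree at most two with respect to $H$. By Step \ref{t4}, $Q$ is non-negative on each of them. Thus $4-|I'|=Q\cdot D\geq 0$, and so $I'=I$. Then $Q|_\Pi\sim D$, and $D$ is nef because it is non-negative on its own components. This contradicts $C\subset\Pi$.
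\end{say}

\begin{say}
We construct the elliptic fibration.

Let $\widetilde X$ be the minimal resolution of $Y_r$, and let $\widetilde Q$ be the pull-back of $Q$ to $\widetilde X$. Then $\widetilde Q$ is nef by Step \ref{t5}, and
$$
\widetilde Q^2=4d-\sum_{i\leq 8}m_i=-\sigma.
$$
By Step \ref{t3}, we obtain $\sigma=0$ and $\widetilde Q^2=0$. It follows that
$$
K_{\widetilde X}\cdot\widetilde Q=2d(d-4)-\sum_{i\leq 8}m_i(m_i-2)=-\sum_{i\leq 8}\varepsilon_i^2.
$$
The left-hand side is non-negative since $\kappa(X)=0$. Hence it is zero, and $m_i=d/2$ for every $i\leq 8$.

As $Y$ lies on no quadric, $h^0(\widetilde X,\widetilde Q)\geq 2$. Let $M\ne 0$ be the moving part of $|\widetilde Q|$. Since $M$ and $\widetilde Q$ are nef, we have
$$
0\leq M^2\leq M\cdot\widetilde Q\leq\widetilde Q^2=0.
$$
So $|M|$ is free and is composed with a fibration over a curve. By the Hodge index theorem, $M$ is numerically proportional to $\widetilde Q$. Thus $K_{\widetilde X}\cdot M=0$, and the general fiber has genus one. Finally, $K_{\widetilde X}$ is numerically equivalent to a combination of all the exceptional curves of $\widetilde X\to X$ with positive coefficients. These curves therefore lie in fibers, and the fibration descends to $X$.
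\end{say}

This completes the proof of Theorem \ref{eight}.
\end{proof}

\section{$K3$ surfaces and abelian surfaces}\label{sec6}

In this final section, we apply Theorem \ref{main} to surfaces with Picard number one. A bound on the degree of a normal model gives a bound on the degree of a polarization.

\begin{lem}\label{degree}
Let $X$ be a smooth minimal surface with $\kappa(X)=0$ which is birational to a normal surface $Y\subset\mathbb P^3$ of any degree $d$. Then $X$ carries a nef divisor $H_0$ with $0<H_0^2<d^4$.
\end{lem}

\begin{proof}
Let $\widetilde X\to Y$ be a resolution, and let $\pi:\widetilde X\to X$ be the morphism to the minimal model. Let $e_1,\ldots,e_n$ be the total transforms of the exceptional curves of the blow-ups in $\pi$. We put $H_0=\pi_*H$, which is nef. Then $H=\pi^*H_0-\sum a_ie_i$ with $a_i=H\cdot e_i\geq 0$. Since a general plane misses the singular points of $Y$, we have
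$$
\sum a_i=K_{\widetilde X}\cdot H=d(d-4).
$$
In particular, $d\geq 4$. Hence $0<H_0^2=d+\sum a_i^2\leq d+d^2(d-4)^2<d^4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Suppose that $X$ is birational to a normal surface $Y\subset\mathbb P^3$ of degree $d$ which satisfies $(*)$. By Lemma \ref{degree}, $d^4>L^2\geq 10^{20}$. So $d>10^5$, and Theorem \ref{main} applies. A surface with Picard number one has no elliptic fibration. Therefore, $Y$ has a point of multiplicity $d-2$.

The projection from this point is a rational map $X\dashrightarrow\mathbb P^2$ of degree two. Its covering involution $\iota$ is biregular, because $X$ is minimal. Since the quotient is rational, $\iota$ acts by $-1$ on both $H^{1,0}(X)$ and $H^{2,0}(X)$.

If $X$ is an abelian surface, this contradicts $H^{2,0}(X)=\bigwedge^2H^{1,0}(X)$. If $X$ is a $K3$ surface, then $\iota$ fixes $L$ and acts by $-1$ on the transcendental lattice $L^\perp$. Since $H^2(X,\mathbb Z)$ is unimodular, there is an integral class $\alpha$ with $\alpha\cdot L=1$. Then
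$$
\alpha+\iota^*\alpha=\frac{2}{L^2}\,L
$$
is integral. As $L$ is primitive, $L^2$ divides $2$. This is a contradiction.
\end{proof}

The following example shows that the degree of a normal surface of Kodaira dimension zero in $\mathbb P^3$ is not bounded in general.

\begin{ex}\label{ex}
It is shown in \cite[Section 1]{clm1} that a cyclic plane $\tau^n=B(x,y,z)$, where $B$ is a square-free form of degree $nb$, is birational to a normal surface of degree $nb$ in $\mathbb P^3$. We take $n=3$ and
$$
B=z^2x^{6j+10}+y^{6j}f(x,y),
$$
where $j\geq 0$ and $f$ is a general form of degree $12$. The form $B$ is square-free. After setting $x=1$ and replacing $(z,\tau)$ by $(y^{3j}z,y^{2j}\tau)$, the equation becomes $\tau^3=z^2+f(1,y)$. This is an elliptic $K3$ surface which does not depend on $j$. It has a normal model of degree $6j+12$ for every $j$.
\end{ex}

We end by stating what our results leave open.

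\begin{rem}
Let $(X,L)$ be as in Corollary \ref{maincor}. We do not know whether $X$ can have a normal model $Y\subset\mathbb P^3$ at all. If it has one, then $Y$ has a point of multiplicity greater than $(L^2)^{1/4}/16$, by Corollary \ref{sixteen} and Lemma \ref{degree}. Moreover, some sequence of blow-ups of high points of $Y$ produces a singular curve inside an exceptional plane. Such curves do occur for the cyclic models of \cite{clm1}, so the condition $(*)$ is a genuine restriction.
\end{rem}

\end{document}
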